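\documentclass[11pt]{article}

\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\newcommand{\del}{\setminus}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\sn}{\operatorname{sn}}

\title{Treewidth and Separation Number:\\ The Exact Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $0<\alpha<1$, let $\sn_\alpha(G)$ be the least $a$ such that, from every subgraph $H$ of $G$, one can delete at most $a$ vertices and leave no component with more than $\alpha|V(H)|$ vertices. The \emph{separation number} of $G$ is $\sn(G)=\sn_{2/3}(G)$. Chen proved that $\tw(G)\le4\sn(G)-2$ and conjectured that the additive constant is optimal. We prove this conjecture by attaining the bound for every value of $\sn(G)$. More generally, for every $\alpha<3^{-1/3}=0.693\ldots$, we show that the maximum treewidth of a graph with $\sn_\alpha(G)\le a$ is exactly $a+\lceil a/(1-\alpha)\rceil-2$, for all $a\ge2$ if $\alpha>1/2$ and for all large $a$ otherwise. A tree decomposition of this width can be built in polynomial time from an oracle for the separators. For $\alpha$ close to $1$ the formula is false, although it is correct up to a factor $1.28$.
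\end{abstract}

\section{Introduction}

We consider only finite simple graphs. Let $H$ be a graph and let $0<\alpha<1$. A set $S\subseteq V(H)$ is an \emph{$\alpha$-balanced cut} of $H$ if no component of $H\del S$ has more than $\alpha|V(H)|$ vertices. We write $\sn_\alpha(G)$ for the least integer $a\ge0$ such that each subgraph of $G$ has an $\alpha$-balanced cut of size at most $a$. The \emph{separation number} of $G$ is $\sn(G):=\sn_{2/3}(G)$. The usual definition of $\sn(G)$ asks that the components of $H\del S$ be grouped into two sides with at most $2|V(H)|/3$ vertices each. Such a grouping exists precisely when $S$ is a $\frac23$-balanced cut \cite[Lemma 4.1]{chen}, so the two definitions agree.

Robertson and Seymour \cite{RS86} showed that the treewidth $\tw(G)$ satisfies $\sn(G)\le\tw(G)+1$. In the other direction, Benjamini, Schramm and Tim\'ar \cite{BST12} bounded $\tw(G)$ by a function of $\sn(G)$, and Dvo\v{r}\'ak and Norin \cite{dvorak-norin} obtained the linear bound $\tw(G)\le15\sn(G)$. The best bound known is due to Chen.

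\begin{theorem}[Chen \cite{chen}]\label{thm:chen}
If $G$ is a nonempty graph, then $\tw(G)\le4\sn(G)-2$.
\end{theorem}

The proofs in \cite{dvorak-norin,chen} argue by contradiction from a haven, and do not construct a tree decomposition. Houdrouge, Miraftab and Morin \cite{HMM} found a constructive proof, which gives the larger coefficient $7915/139\approx56.9$.

For each $a\ge3$, Chen also constructed a graph with separation number $a$ and treewidth $4a-4$, and conjectured that the constant $-2$ in Theorem \ref{thm:chen} is best possible. We prove that the bound is attained for every $a$.

\begin{theorem}\label{thm:conjecture}
For every integer $a\ge1$, some graph $G$ has $\sn(G)=a$ and $\tw(G)=4a-2$.
\end{theorem}

Theorems \ref{thm:chen} and \ref{thm:conjecture} are the case $\alpha=2/3$ of an exact result for a whole interval of balance ratios. Its upper bound is constructive.

\begin{theorem}\label{thm:upper-bound}
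Let $0<\alpha<1$, let $a\ge1$ be an integer, and let $G$ be a graph with $n\ge1$ vertices and $\sn_\alpha(G)\le a$.
\begin{enumerate}
\item[(1)] If $\alpha<3^{-1/3}$, then $\tw(G)\le a+\bigl\lceil\frac a{1-\alpha}\bigr\rceil-2$.
\item[(2)] For every $\alpha$, we have $\tw(G)<a+\frac{1.28\,a}{1-\alpha}$.
\end{enumerate}
Moreover, for fixed rational $\alpha$, a tree decomposition meeting the bound can be constructed in polynomial time, using at most $n^4$ calls to an oracle that returns an $\alpha$-balanced cut of size at most $a$ in a given induced subgraph of $G$.
\end{theorem}

In particular, the coefficient in the constructive bound of \cite{HMM} drops to its optimal value $4$. To state the lower bound, set $a_0(\alpha):=2$ if $\alpha>1/2$, set $a_0(1/2):=3$, and set $a_0(\alpha):=6/\alpha^2$ if $\alpha<1/2$.

\begin{theorem}\label{thm:lower-bound}
For every $0<\alpha<1$ and every integer $a\ge a_0(\alpha)$, there is a graph $G$ with
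\[ \sn_\alpha(G)\le a\quad\text{and}\quad\tw(G)=a+\Bigl\lceil\frac a{1-\alpha}\Bigr\rceil-2.\]
\end{theorem}

\begin{corollary}\label{cor:exact}
If $0<\alpha<3^{-1/3}$ and $a\ge a_0(\alpha)$ is an integer, then
\[ \max\{\tw(G):\sn_\alpha(G)\le a\}=a+\Bigl\lceil\frac a{1-\alpha}\Bigr\rceil-2.\]
\end{corollary}

For example, every nonempty graph satisfies $\tw(G)\le3\sn_{1/2}(G)-2$, and equality occurs for every value $\sn_{1/2}(G)\ge3$. When $\alpha$ is small, some lower bound on $a$ is needed in Corollary \ref{cor:exact}: if $\alpha<1/(a+1)$, then no graph on $a+1$ vertices has an $\alpha$-balanced cut of size at most $a$.

One might expect Corollary \ref{cor:exact} to hold for all $\alpha<1$. Our last theorem disproves this.

\begin{theorem}\label{thm:failure}
There are absolute constants $\gamma>0$ and $a_1$ such that, for every $\alpha$ with $9/10\le\alpha<1$ and every integer $a\ge a_1$, there is a graph $G$ with
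\[ \sn_\alpha(G)\le a\quad\text{and}\quad\tw(G)\ge\frac{(1+\gamma)a}{1-\alpha}.\]
\end{theorem}

This exceeds the formula of Corollary \ref{cor:exact} as soon as $1-\alpha\le\gamma$. Thus the hypothesis on $\alpha$ in Theorem \ref{thm:upper-bound} (1) cannot be dropped, and the constant $1.28$ in (2) cannot be replaced by $1$. We do not determine the exact maximum for $\alpha\ge3^{-1/3}$. In particular, we do not know whether it is $5a-2$ when $\alpha=3/4$.

Theorem \ref{thm:upper-bound} is proved in Section \ref{sec:upper-bound}. We use the flows of Dvo\v{r}\'ak and Norin \cite{dvorak-norin}, together with Chen's potentials $\Psi_j$, their geometric decay, and the comparison of $\Psi_j$ with $\Psi_{j-1}$ \cite{chen}. We replace the haven by an invariant, which is maintained while a tree decomposition is repeatedly improved. One improvement step is the rerouting of bags along disjoint paths known from proofs of the treewidth duality theorem \cite{ST93,BD02,Mazoit}; Korhonen \cite{Korhonen} used local improvements of a similar kind algorithmically. Theorems \ref{thm:lower-bound} and \ref{thm:conjecture} are proved in Section \ref{sec:lower-bound}. As in \cite{chen}, we subdivide a complete graph by paths of rapidly growing lengths. There, all edges with the same smaller end have the same length. Here every edge has its own scale, so that only one intact path carries significant weight. Section \ref{sec:failure} proves Theorem \ref{thm:failure} by a different, random construction.

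\section{Preliminaries}\label{sec:preliminaries}

For $X\subseteq V(G)$, let $N_G(X)$ be the set of vertices outside $X$ with a neighbour in $X$. We identify a component with its vertex set, and we allow a path to have a single vertex.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree, so that the ends of each edge of $G$ share a bag, and the nodes whose bags contain any given vertex form a nonempty subtree. It follows that the nodes whose bags meet a given connected subgraph also form a subtree. The \emph{width} is one less than the size of a largest bag, and $\tw(G)$ is the least possible width.

A \emph{flap} of $G$ is a pair $(W,R)$ of disjoint vertex sets with $N_G(R)\subseteq W$. We do not require $G[R]$ to be connected. For an integer $j\ge1$, set
\[ \Psi_j(W,R):=|R|+j|W|.\]
The next lemma is an algorithmic form of the flow lemmas in \cite[Section 2]{dvorak-norin} and \cite[Section 2]{chen}. We include its proof.

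\begin{lemma}\label{lem:flow}
Let $(W,R)$ be a flap of $G$ and let $j\ge1$ be an integer. In time polynomial in $|V(G)|$ and $j$, we can find one of the following.
\begin{enumerate}
\item[(1)] A flap $(W',R')$ with $W\cup R\subseteq W'\cup R'$ and $\Psi_j(W',R')<\Psi_j(W,R)$, together with $|W'|$ pairwise disjoint paths from $W'$ to $W$ in $G[W'\cup R']$.
\item[(2)] A set $U$ with $W\subseteq U\subseteq V(G)\del R$ and $|U|=j|W|$, together with a path $Q_u$ in $G[U]$ from $u$ to $W$ for each $u\in U$, such that every vertex lies on at most $j$ of these paths, and every vertex of $W$ is the last vertex of exactly $j$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $G_0:=G\del R$. Consider flows in $G_0$ in which at most one unit enters at each vertex, at most $j$ units use each vertex, edges have unlimited capacity, and all flow leaves at vertices of $W$. For $Z\subseteq V(G_0)$, let $X(Z)$ be the union of the components of $G_0\del Z$ that meet $W$. By the max-flow min-cut theorem, the maximum value of such a flow is
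\[ \nu:=\min_{Z\subseteq V(G_0)}\bigl(j|Z|+|X(Z)|\bigr).\]
An integral maximum flow and a minimizing set $Z$ can be computed in polynomial time. Taking $Z=W$ shows that $\nu\le j|W|$.

Suppose that $\nu<j|W|$. Let $W'$ be a minimizing set, and set $R':=R\cup X(W')$. Since $W\subseteq W'\cup X(W')$, the pair $(W',R')$ is a flap with $W\cup R\subseteq W'\cup R'$, and $\Psi_j(W',R')=|R|+\nu<\Psi_j(W,R)$. If the paths required in (1) do not exist, then by Menger's theorem some $Z\subseteq W'\cup X(W')$ with $|Z|<|W'|$ meets every path from $W$ to $W'$ in $G[W'\cup X(W')]$. A path of $G_0$ that starts in $W$ stays in $X(W')$ until it first meets $W'$. Hence no path of $G_0\del Z$ that starts in $W$ meets $W'$, and so $X(Z)\subseteq X(W')$. This contradicts the choice of $W'$. So the paths exist, and they can be found by a further flow computation.

Now suppose that $\nu=j|W|$. An integral maximum flow gives $j|W|$ paths of $G_0$ that have distinct first vertices and end in $W$, with every vertex on at most $j$ of them. Each vertex of $W$ is then the last vertex of exactly $j$ paths. While some path contains a vertex $v$ that is the first vertex of no path, shorten that path so that it starts at $v$. This preserves the properties above and decreases the total length. When the process stops, the set $U$ of first vertices contains all the paths, and (2) holds.
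\end{proof}

We also need a standard fact about forests.

\begin{lemma}\label{lem:forest}
Let $s>0$ be a real number and let $F$ be a forest with $m\ge1$ vertices. There is a set $Z\subseteq V(F)$ with $|Z|<m/s$ such that every component of $F\del Z$ has at most $s$ vertices.
\end{lemma}

\begin{proof}
Root each component. While some component has more than $s$ vertices, choose a deepest vertex whose subtree has more than $s$ vertices, add it to $Z$, and discard its subtree. Each step discards more than $s$ vertices.
\end{proof}

The last two results are used only in Section \ref{sec:failure}. A \emph{bramble} is a family of nonempty vertex sets, each inducing a connected subgraph, every two of which meet or are joined by an edge. Its \emph{order} is the least size of a set that meets all its members.

\begin{theorem}[Seymour--Thomas \cite{ST93}]\label{thm:bramble}
If $G$ has a bramble of order $k$, then $\tw(G)\ge k-1$.
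\end{theorem}

\begin{theorem}[see Bollob\'as \cite{Bollobas}]\label{thm:expander}
There is an integer $c\ge1$ such that, for every sufficiently large $m$, there is an $m$-vertex graph $E$ of maximum degree at most $c$ in which $|N_E(Y)|\ge|Y|/c$ for all $Y\subseteq V(E)$ with $|Y|\le m/2$.
\end{theorem}

\section{Proof of Theorem \ref{thm:upper-bound}}\label{sec:upper-bound}

Let $\alpha$, $a$, $G$ and $n$ be as in Theorem \ref{thm:upper-bound}. Fix a real number $\sigma\ge0$ such that
\begin{equation}\label{eq:sigma}
 (r-\sigma)\alpha^r<1+\sigma\qquad\text{for every integer }r\ge0,
\end{equation}
and set
\[ L:=\frac a{1-\alpha},\qquad b:=L+\sigma a.\]
We will construct a tree decomposition whose bags all have size less than $a+b$, and choose $\sigma$ at the end of the section.

For a flap $(W,R)$ and an integer $j\ge1$, set $d_j(W,R):=\Psi_j(W,R)-jL$, and let $\rho(W)$ be the least integer $r\ge0$ with $|W|+ra\ge b$. The flap is \emph{$j$-safe} if
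\[ \alpha^{\rho(W)}\,d_j(W,R)<(1+\sigma)a.\]
Informally, a balanced cut adds at most $a$ vertices to $W$ and multiplies $d_j$ by $\alpha$, and there is room for $\rho(W)$ such steps. A flap is \emph{safe} if it is $j$-safe for some $j\ge1$. The least such $j$ is its \emph{level}, and the pair $(j,\Psi_j(W,R))$ is its \emph{rank}. Ranks are ordered lexicographically.

\begin{lemma}\label{lem:safe}
Let $(W,R)$ be a safe flap of level $j$, and let $(W',R')$ be a flap.
\begin{enumerate}
\item[(1)] If $|W'|\le|W|$ and $d_j(W',R')\le d_j(W,R)$, then $(W',R')$ is $j$-safe.
\item[(2)] If $|W'|\le|W|+a$ and $d_j(W',R')\le\alpha\,d_j(W,R)$, then $(W',R')$ is $j$-safe.
\item[(3)] If $|W|+|R|\ge a+b$, then $|W|<b$ and $d_j(W,R)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A flap with $d_j\le0$ is $j$-safe, so in (1) and (2) we may assume that $d_j(W',R')>0$. We have $\rho(W')\ge\rho(W)$ in (1), and $\rho(W')\ge\rho(W)-1$ in (2). In both cases $\alpha^{\rho(W')}d_j(W',R')\le\alpha^{\rho(W)}d_j(W,R)$, as required.

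For (3), suppose first that $|W|\ge b$. Then $\rho(W)=0$ and $|W|\ge L$, so
\[ |W|+|R|-L=d_1(W,R)\le d_j(W,R)<(1+\sigma)a.\]
This gives $|W|+|R|<a+b$, a contradiction. Next suppose that $d_j(W,R)\le0$. Since $d_1(W,R)\ge a+b-L>0$, we have $j\ge2$. With $r:=\rho(W)$,
\[ d_{j-1}(W,R)=d_j(W,R)+L-|W|\le b-|W|-\sigma a\le(r-\sigma)a.\]
By \eqref{eq:sigma}, the flap is $(j-1)$-safe, contrary to the definition of its level.
\end{proof}

Consider a tree decomposition of $G$ on a rooted tree. A \emph{leaf} is a non-root node without children. For a leaf $x$ with parent $p$, set
\[ W_x:=B_x\cap B_p,\qquad R_x:=B_x\del B_p.\]
The vertices of $R_x$ lie in no other bag, so $(W_x,R_x)$ is a flap. A node $x$ is \emph{large} if $|B_x|\ge a+b$. The decomposition is \emph{good} if every large node is a leaf whose flap is safe. The rank of a large node is then the rank of its flap. In a good decomposition, the parent of a large node $x$ is not large, so $R_x\ne\emptyset$. As these sets are pairwise disjoint, there are at most $n$ large nodes.

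\begin{lemma}\label{lem:improve}
Let $x$ be a large node of a good decomposition. Using one application of Lemma \ref{lem:flow} and at most one $\alpha$-balanced cut of an induced subgraph, we can construct a good decomposition with at most $n$ additional nodes, in which every large node $y$ satisfies one of the following.
\begin{enumerate}
\item[(1)] The rank of $y$ is smaller than the old rank of $x$.
\item[(2)] The node $y$ is an old large node other than $x$, and its rank has not increased.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $(W,R):=(W_x,R_x)$, let $j$ be its level, and apply Lemma \ref{lem:flow}.

\medskip\noindent\textbf{Case 1.} Lemma \ref{lem:flow} (1) holds.

For $w\in W'$, let $P_w$ be the path starting at $w$. Since the paths are disjoint and end in $W$, we have $|W'|\le|W|$. For $Y\subseteq V(G)$, set
\[ \varphi(Y):=\bigl(Y\del(W'\cup R')\bigr)\cup\{w\in W':V(P_w)\cap Y\ne\emptyset\}.\]
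The paths are disjoint and lie in $W'\cup R'$, so $|\varphi(Y)|\le|Y|$. Define new bags on the same tree by $B'_x:=W'\cup R'$ and $B'_y:=\varphi(B_y)$ for $y\ne x$.

We check that this is a tree decomposition. Since $B_x\subseteq W'\cup R'$, a vertex outside $W'\cup R'$ occurs at the same nodes as before. A vertex of $R'$ occurs only at $x$. A vertex $w\in W'$ occurs exactly at the nodes whose old bags meet $P_w$, and these form a subtree. An edge with an end in $R'$ lies in $B'_x$. Every other edge is still covered, because $B_y\del R'\subseteq B'_y$ for all $y$.

No bag other than $B_x$ has grown. The old bag of the parent of $x$ contains $W$, so its new bag contains $W'$ and avoids $R'$. Hence the new flap of $x$ is $(W',R')$. By Lemma \ref{lem:safe} (1) it is $j$-safe, and so its rank is smaller than that of $(W,R)$.

Now let $y\ne x$ be an old large node, with parent $p$. Each path $P_w$ meets $W$, which is disjoint from $R_y$. So if $P_w$ meets $R_y$, then it also meets $W_y$. It follows that
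\[ B'_y=\varphi(W_y)\cup\bigl(R_y\del(W'\cup R')\bigr).\]
The first of these two sets is contained in $B'_p$, and the second is disjoint from $B'_p$. Thus they form the new flap of $y$, and they have sizes at most $|W_y|$ and $|R_y|$, respectively. By Lemma \ref{lem:safe} (1), this flap is safe and the rank has not increased.

\medskip\noindent\textbf{Case 2.} Lemma \ref{lem:flow} (2) holds.

Set $F:=G[U\cup R]$, so that $|V(F)|=\Psi_j(W,R)$. Let $S$ be an $\alpha$-balanced cut of $F$ with $|S|\le a$. For each component $C$ of $F\del S$ that meets $R$, set
\[ R_C:=C\cap R,\qquad W_C:=(S\cap R)\cup\bigl(W\cap(C\cup S)\bigr).\]
Every neighbour in $G$ of a vertex of $R_C$ lies in $W\cup R\subseteq V(F)$, and hence in $C\cup S$. So $(W_C,R_C)$ is a flap. Replace the bag of $x$ by $W\cup(S\cap R)$, and for each such $C$ give $x$ a child with bag $W_C\cup R_C$. The sets $R_C$ partition $R\del S$, so this is a tree decomposition, and the flaps of the new leaves are the pairs $(W_C,R_C)$. The flaps of the other old leaves are unchanged. By Lemma \ref{lem:safe} (3) we have $|W|<b$, so $x$ is no longer large.

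Fix $C$. Exactly $j|W\cap(C\cup S)|$ of the paths $Q_u$ end in $C\cup S$. Each of them either meets $S\cap U$, or lies in $C$ and so has $u\in C\cap U$. Therefore
\[ j|W\cap(C\cup S)|\le j|S\cap U|+|C\cap U|.\]
Adding $|C\cap R|+j|S\cap R|$ to both sides gives
\[ \Psi_j(W_C,R_C)\le|C|+j|S|\le\alpha\Psi_j(W,R)+ja.\]
Since $a-L=-\alpha L$, this says that $d_j(W_C,R_C)\le\alpha\,d_j(W,R)$. Also $|W_C|\le|W|+a$, so $(W_C,R_C)$ is $j$-safe by Lemma \ref{lem:safe} (2). Finally, $d_j(W,R)>0$ by Lemma \ref{lem:safe} (3), so $\Psi_j(W_C,R_C)<\Psi_j(W,R)$. Hence $(W_C,R_C)$ has smaller rank than $(W,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper-bound}]
Start with a root whose bag is empty and one leaf whose bag is $V(G)$. Since $L>1$, we have $d_n(\emptyset,V(G))=n-nL<0$. So this decomposition is good, and its leaf has level at most $n$.

While there is a large node, apply Lemma \ref{lem:improve} to one of maximum rank. The maximum rank never increases, and as long as it stays the same, the number of large nodes having that rank decreases. Every rank $(j,\Psi)$ that occurs has $1\le j\le n$ and $1\le\Psi\le n^2$, and there are never more than $n$ large nodes. So the process stops after at most $n^4$ rounds. If $\alpha$ and $\sigma$ are fixed rational numbers, then ranks can be computed in polynomial time, and each round takes polynomial time and at most one oracle call. At the end all bags have size less than $a+b$, so
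\begin{equation}\label{eq:width}
 \tw(G)\le a+\Bigl\lceil\frac a{1-\alpha}+\sigma a\Bigr\rceil-2.
\end{equation}

It remains to choose $\sigma$. Every integer $r\ge0$ satisfies $r\le3^{r/3}$. So if $\alpha<3^{-1/3}$, then \eqref{eq:sigma} holds with $\sigma=0$, and \eqref{eq:width} gives (1).

For (2), take $\sigma:=0.28/(1-\alpha)$. Let $r\ge0$ be an integer and set $z:=(1-\alpha)r$, so that $\alpha^{-r}\ge e^z$. Since $\ln0.28>-1.28$,
\[ 0.28(e^z+1)=e^{z+\ln0.28}+0.28\ge z+\ln0.28+1.28>z.\]
Dividing by $1-\alpha$ gives $r<\sigma(\alpha^{-r}+1)$, that is, $(r-\sigma)\alpha^r<\sigma$. Thus \eqref{eq:sigma} holds, and \eqref{eq:width} gives (2).
\end{proof}

\section{Proofs of Theorems \ref{thm:lower-bound} and \ref{thm:conjecture}}\label{sec:lower-bound}

\begin{proof}[Proof of Theorem \ref{thm:lower-bound}]
Set
\[ L:=\frac a{1-\alpha},\qquad k:=\lceil L\rceil-1,\qquad t:=a+k.\]
Since $a\ge a_0(\alpha)$, we have $L-a=a\alpha/(1-\alpha)>2$, and so $k\ge a+2$. Since $k<L$, we can choose $\eta$ with
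\begin{equation}\label{eq:eta}
 0<\eta\le\frac{\alpha^2}6\qquad\text{and}\qquad(1-\eta)\frac ak\ge1-\alpha.
\end{equation}
Fix an integer $M\ge(t+2)/\eta$. Take $K_t$ on the vertex set $\{1,\ldots,t\}$, and list its edges $ij$, where $i<j$, in lexicographic order as $e_1,e_2,\ldots$. Let $G$ be obtained by replacing each edge $e_h$ by a path $P_h$ with $M^h$ internal vertices. We call $1,\ldots,t$ the \emph{branch vertices}. As $G$ is a subdivision of $K_t$, it has treewidth $t-1=a+\lceil L\rceil-2$.

Let $H$ be a subgraph of $G$ with $n\ge1$ vertices. We must find an $\alpha$-balanced cut of $H$ of size at most $a$, and we may assume that $H$ is induced. When we delete a set from $H$, its vertices outside $H$ are ignored. A path $P_h$ is \emph{complete} if it is contained in $H$. Every cycle of $H$ is a union of complete paths. So if no path is complete, then $H$ is a forest, and by Lemma \ref{lem:forest} it has an $\alpha$-balanced cut of size less than $1/\alpha\le a$.

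We may therefore let $h$ be the largest index such that $P_h$ is complete. Write $e_h=ij$ with $i<j$, and let $I$ be the interior of $P_h$. The branch vertices $1,\ldots,i-1$ are \emph{early}, and $i,\ldots,t$ are \emph{late}. By the choice of $h$, every complete path has an end in $\{1,\ldots,i\}$. Let $X$ be the set of vertices of $H$ that are early, or are internal to some $P_g$ with $g<h$. Since $n\ge M^h$,
\begin{equation}\label{eq:X}
 |X|\le t+2M^{h-1}\le(t+2)M^{h-1}\le\eta n.
\end{equation}
Every path $P_g$ with an early end has $g<h$. Hence

\smallskip
(a) every vertex of $V(H)\del X$ with a neighbour in $X$ is a late branch vertex.
\smallskip

A \emph{segment} is a component of $H\del\{1,\ldots,t\}$. It is a subpath of the interior of some $P_g$.

\begin{claim}\label{clm:average}
If $i>a$, then there is a set $S$ of at most $a$ vertices such that every component of $H\del S$ with more than $\alpha n$ vertices is a segment.
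\end{claim}

\begin{proof}
A segment that is different from $I$ and not contained in $X$ lies in an incomplete path with two late ends. So it has at most one neighbour in $H$, and that neighbour is late. For a late vertex $v$ of $H$, let $A_v$ consist of $v$ and all such segments adjacent to $v$. Let $A_0$ be the union of those with no neighbour. The sets $I$, $A_0$ and $A_v$ partition $V(H)\del X$.

For a set $S$ of branch vertices, let $Y(S)$ be the union of $A_0$, the sets $A_v$ for the late vertices $v\in S\cap V(H)$, and also $I$ if $i,j\in S$. Every component of $H\del S$ that meets $Y(S)$ is a segment. It therefore suffices to find $S$ with $|S|=a$ and $|Y(S)|\ge(1-\alpha)n$.

The set $J:=\{a+1,\ldots,t\}$ has size $k\ge a+2$ and contains all late vertices. Choose $S\subseteq J$ at random as follows. With probability $a/k$, take $i$, $j$, and a uniformly random subset of $J\del\{i,j\}$ of size $a-2$. Otherwise, take a uniformly random subset of $J\del\{i,j\}$ of size $a$. Then $i$ and $j$ belong to $S$ together with probability $a/k$. Each other vertex of $J$ belongs to $S$ with probability $(a-2a/k)/(k-2)=a/k$. So each vertex of $V(H)\del X$ lies in $Y(S)$ with probability at least $a/k$. By \eqref{eq:X} and \eqref{eq:eta}, some outcome has
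\[ |Y(S)|\ge\frac ak(1-\eta)n\ge(1-\alpha)n.\qedhere\]
\end{proof}

\noindent\textbf{Case 1.} $\alpha\ge1/2$.

Suppose that $i\le a$. Every complete path with no early end has $i$ as an end, so $H\del\{1,\ldots,i-1\}$ is a forest. By Lemma \ref{lem:forest} with $s=\alpha n$, deleting at most one further vertex gives an $\alpha$-balanced cut. Its size is at most $i\le a$.

Suppose that $i>a$. By Claim \ref{clm:average}, we may assume that some segment has more than $\alpha n\ge n/2$ vertices. Take a subpath of this segment with $\lceil n/2\rceil$ vertices, and delete its ends. Every remaining component lies inside this subpath or is disjoint from it, and so has at most $n/2$ vertices. As $a\ge2$, this is the required cut.

\medskip\noindent\textbf{Case 2.} $\alpha<1/2$.

The graph $H':=H\del\{1,\ldots,i\}$ contains no complete path. So it is a forest, and each of its components contains at most one branch vertex. Call a component of $H'$ \emph{big} if it has more than $\alpha n$ vertices. Let $\mu n$ be the total size of the big components, and set $u:=\mu/\alpha$. There are at most $u$ big components. By Lemma \ref{lem:forest}, there is a set $Z$ with $|Z|\le u$ such that every component of $H'\del Z$ has at most $\alpha n$ vertices.

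If $i+u\le a$, then $\{1,\ldots,i\}\cup Z$ is the required cut. So assume that $i>a-u$. If $\mu=0$, then $i>a$ and every segment has at most $\alpha n$ vertices, so Claim \ref{clm:average} applies. Hence we may also assume that $\mu>\alpha$, and thus $1<u\le1/\alpha$.

Let $\mathcal C$ be the set of components of $H'$ that are not big and contain a branch vertex. They have at most $(1-\mu)n$ vertices in total, and $|\mathcal C|\le t-i<L+u$. Set $\ell:=\lfloor a-1-2u\rfloor$, which is nonnegative because $a\ge6/\alpha^2$. Let $S$ consist of $i$, the set $Z$, the branch vertices of the big components, and the branch vertices of the $\min\{\ell,|\mathcal C|\}$ largest members of $\mathcal C$. Then $|S|\le1+2u+\ell\le a$.

Let $C$ be a component of $H\del S$. If $C$ has no early vertex, then it lies in a component of $H'\del Z$, and so $|C|\le\alpha n$. Suppose that $C$ has an early vertex. By (a), each vertex of $C\del X$ is joined within $C\del X$ to a late vertex. So it lies in a member of $\mathcal C$ whose branch vertex is not in $S$. By \eqref{eq:X} and the choice of $S$,
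\[ \frac{|C|}n\le\eta+(1-\mu)\Bigl(1-\frac\ell{L+u}\Bigr).\]
Since $\ell\ge a-2-2u$, $u>1$ and $L\ge6/\alpha^2$, we have
\[ 1-\frac\ell{L+u}\le\frac{L-a+2+3u}L\le\alpha+\frac{5u}L\le\alpha+\frac{5\mu\alpha}6.\]
Therefore $|C|/n\le\eta+\alpha-\mu\alpha/6\le\alpha$, by \eqref{eq:eta} and $\mu>\alpha$. So $S$ is an $\alpha$-balanced cut of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conjecture}]
For $a=1$, take $G=K_3$. For $a\ge2$, Theorem \ref{thm:lower-bound} with $\alpha=2/3$ gives a graph $G$ with $\sn(G)\le a$ and $\tw(G)=4a-2$. Theorem \ref{thm:upper-bound} (1) then forces $\sn(G)=a$.
\end{proof}

\section{Proof of Theorem \ref{thm:failure}}\label{sec:failure}

Set $L:=a/(1-\alpha)$. Our graph consists of a clique on about $L$ vertices and an expander $E$. The $p$th vertex of $E$ has degree less than $L/p$, which makes all subgraphs easy to cut. Since the harmonic series diverges, each vertex of the clique can nevertheless have many neighbours in $E$, and this raises the treewidth.

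Let $c$ be as in Theorem \ref{thm:expander}, and set $q:=12c$. Fix an integer $r\ge2$ so large that $M:=4^{2r}q^2$ satisfies
\begin{equation}\label{eq:r}
 4^{r(r-1)}\ge4(eM)^{q+1}.
\end{equation}
These are absolute constants, and we take $a_1$ sufficiently large in terms of them. Note that $L\ge a\ge a_1$. Set
\[ x:=\Bigl\lfloor\frac L{2M}\Bigr\rfloor,\qquad y:=qx,\qquad w:=Mx.\]
Take pairwise disjoint sets $A_0,A_1,D_0,\ldots,D_{2r-1}$ with $|A_0|=|A_1|=w$ and $|D_i|=4^iy$. Set $A:=A_0\cup A_1$ and $D:=D_0\cup\cdots\cup D_{2r-1}$. Then $|A|=2w\le L$ and $2y<|D|\le4^{2r}y$.

For each $i$ independently, choose uniformly at random a map $f_i\colon A_{i\bmod2}\to D_i$ whose fibres all have size $w/|D_i|=4^{2r-i}q$. Let $G$ be the graph on $A\cup D$ formed by a complete graph on $A$, a graph $E$ on $D$ given by Theorem \ref{thm:expander}, and the edges $vf_i(v)$ for all $i$ and all $v\in A_{i\bmod2}$.

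\begin{lemma}\label{lem:random}
With positive probability, every set of $2x$ vertices of $A$ has more than $y$ neighbours in $D$.
\end{lemma}

\begin{proof}
Fix $h\in\{0,1\}$, a set $X\subseteq A_h$ of size $x$, and a set $Y\subseteq D$ of size $y$. For $i\equiv h\pmod2$, the set $f_i^{-1}(Y\cap D_i)$ is a uniformly random subset of $A_h$ of some fixed size, which is at most $w/4^i$. So it contains $X$ with probability at most $4^{-ix}$. These $r$ values of $i$ have sum at least $r(r-1)$. Hence $N_G(X)\cap D\subseteq Y$ with probability at most $4^{-r(r-1)x}$. The number of triples $(h,X,Y)$ is
\[ 2\binom wx\binom{|D|}y\le2(eM)^{x+y}=2(eM)^{(q+1)x}.\]
By \eqref{eq:r}, the probability that some triple has $N_G(X)\cap D\subseteq Y$ is at most $2\cdot4^{-x}<1$. The lemma follows, because among any $2x$ vertices of $A$, some $x$ lie in the same set $A_h$.
\end{proof}

From now on, fix maps $f_i$ for which the conclusion of Lemma \ref{lem:random} holds.

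\begin{lemma}\label{lem:large-tw}
$\tw(G)\ge2w+x$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ consist of all subsets of $A$ of size $2x$, and all sets $C\subseteq D$ such that $E[C]$ is connected and $|D\del C|\le y$. Two sets of the first kind meet or are adjacent, since $A$ is a clique. Two sets of the second kind meet, since $|D|>2y$. Two sets of different kinds are adjacent by Lemma \ref{lem:random}. So $\mathcal B$ is a bramble.

We claim that each $Z\subseteq D$ with $|Z|\le3x$ avoids a set of the second kind. By expansion, a union of components of $E\del Z$ that has at most $|D|/2$ vertices has at most $3cx$ vertices. Suppose that no component has more than $|D|/2$ vertices. Then each has at most $3cx$ vertices. As $|D|\ge12cx$, we can add components one at a time until their union has more than $3cx$ and at most $6cx\le|D|/2$ vertices, a contradiction. So some component $C$ has more than $|D|/2$ vertices. The other components have at most $3cx$ vertices in total, and $|D\del C|\le3cx+3x\le y$. This proves the claim.

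Thus a set meeting all members of $\mathcal B$ has more than $3x$ vertices in $D$, and more than $2w-2x$ vertices in $A$. The lemma now follows from Theorem \ref{thm:bramble}.
\end{proof}

\begin{lemma}\label{lem:small-sn}
$\sn_\alpha(G)\le a$.
\end{lemma}

\begin{proof}
List $D$ as $v_1,v_2,\ldots$, starting with $D_0$, then $D_1$, and so on. If $v_p\in D_i$, then $p\le\frac43|D_i|$. Since $w/|D_i|\ge4c$,
\begin{equation}\label{eq:degree}
 \deg_G(v_p)\le\frac w{|D_i|}+c\le\frac{5w}{4|D_i|}\le\frac{5w}{3p}\le\frac{5L}{6p}.
\end{equation}
Also, every vertex of $D$ has degree at most the absolute constant $\Delta:=4^{2r}q+c$. We may assume that $a_1\ge14\Delta$.

Let $H$ be a subgraph of $G$ with $n$ vertices. If $n\le a$, then $V(H)$ is a suitable cut, so assume that $n>a$. Set $z:=|V(H)\cap D|$, so that $n\le L+z$. Set $m:=\lceil(1-\alpha)z\rceil$, and let $Y$ consist of the last $m$ vertices of $V(H)\cap D$ in the list. If $z>0$, then each vertex of $Y$ has index at least $z-m+1>\alpha z$. Bounding one degree by $\Delta$ and the other $m-1\le(1-\alpha)z$ degrees by \eqref{eq:degree}, we get
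\[ |N_H(Y)|\le\Delta+(1-\alpha)z\cdot\frac{5L}{6\alpha z}=\Delta+\frac{5a}{6\alpha}\le\Delta+\frac{25a}{27}\le a.\]
If $z=0$, then $Y=\emptyset$ and the same bound is trivial.

Choose $S$ with $N_H(Y)\subseteq S\subseteq V(H)\del Y$ and $|S|=\min\{a,n-m\}$. A component of $H\del S$ that meets $Y$ is contained in $Y$, and so has at most $m\le n/10+1\le\alpha n$ vertices. Any other component has at most
\[ n-m-a\le n-(1-\alpha)(z+L)\le\alpha n\]
vertices. Hence $S$ is an $\alpha$-balanced cut of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Set $\gamma:=1/(4M)$. By Lemma \ref{lem:small-sn}, we have $\sn_\alpha(G)\le a$. By Lemma \ref{lem:large-tw},
\[ \tw(G)\ge(2M+1)\Bigl(\frac L{2M}-1\Bigr)\ge(1+\gamma)L,\]
provided that $a_1\ge4M(2M+1)$.
\end{proof}

\end{document}
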